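# Logarithmic or Linear: A Complete Expected Amortised Cost Analysis of Self-adjusting Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sound and *complete* analysis of logarithmic expected amortised cost for probabilistic programs that restructure a tree, or meld several trees, along a path. The class includes randomised splay trees, randomised meldable heaps and skew heaps. Completeness rests on a gap theorem: for every such program, the worst-case expected cost of $m$ operations is either $O(m\log m)$ or $\Theta(m^2)$. In the first case a potential function can be computed from the program text, and it is always a multiple of the sum-of-logs potential plus a bounded local term at each node. For binary search trees we deduce that every bottom-up restructuring template, randomised or not, is either statically optimal or spends $\Omega(n^2)$ time on $n$ accesses from some initial tree. Which case holds is undecidable, even for deterministic templates.

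**Keywords:** amortised cost analysis · probabilistic data structures · potential method · completeness · undecidability

## 1 Introduction

*Self-adjusting* data structures, such as the splay trees and skew heaps of Sleator and Tarjan [16,17], maintain no balance invariant. They rewrite the path they have just traversed, and a *potential function* shows that long paths are rare. *Probabilistic* variants let coin tosses select the path or the rewriting [1,7]. Leutgeb, Moser and Zuleger [14] automated the expected amortised analysis of such structures by fixing a family of potential functions and solving for its coefficients.

This leaves a basic question open. When the analysis fails, is the data structure slow, or is the family of potentials too small? The authors of [14] expect that further benchmarks will need further potentials, and skew heaps have since required such an extension [19]. One would like a single family that provably suffices for a whole class of programs.

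In this paper we exhibit such a family. Our contributions are as follows.

(i) We define a syntactic class of *self-adjusting programs* with coin tosses, non-deterministic choice, mutual recursion and finitely many colours per node.

(ii) We associate a finite game with each program and each number $T$. If the player cannot win it with certainty, we compute a potential function that proves logarithmic expected amortised cost (Theorem 1).

(iii) Otherwise, some $O(T)$ operations cost $\Omega(T^2)$ (Theorem 2). The analysis is therefore complete, and no amortised complexity lies strictly between logarithmic and linear (Corollary 1).

(iv) For search tree templates, we prove the same gap in the classical model, in which accesses are the only operations. Every template that avoids quadratic cost is statically optimal (Theorem 3).

(v) We establish two limits. No sound and complete analysis can terminate on all inputs (Theorem 4). Moreover, each of three natural extensions of the language destroys the gap (Proposition 1).

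Our results concern orders of growth. We do not attempt to match the small constants that [14,19] obtain for particular benchmarks.

| Program | Kind | Certificate $T$ | Cost of $m$ operations |
|---|---|---|---|
| Randomised splay tree, any $p>0$ | restructuring | 2 | $O(m\log m)$ |
| Randomised meldable heap | melding | 1 | $O(m\log m)$ |
| Skew heap | melding | 2 | $O(m\log m)$ |
| Move-to-root | restructuring | none | $\Theta(m^2)$ |

*Table 1. Known bounds as instances of the classification.*

**Related Work.** Type systems for logarithmic amortised cost were developed in [11,13,14,19], and for polynomial expected cost in [20]. These works prove soundness, so a failed inference implies no lower bound. Pham and Hoffmann [15] identify fragments on which polynomial amortised analysis succeeds. Batz et al. [3] give a calculus for amortised expected runtimes in which the potential is supplied by the user.

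Subramanian [18] and Georgakopoulos and McClurkin [8] give sufficient conditions for a template to be logarithmic. The closest work is that of Chalermsook et al. [4]. They unify such conditions, and show that a heuristic which rearranges the search path, brings the accessed key to the root and satisfies the access lemma *via the sum-of-logs potential* must be local. The sufficient conditions ask for progress in each single access. Our criterion allows progress to be delayed for any bounded number of accesses, and it is necessary as well as sufficient. Recent competitiveness bounds [6] concern the particular splay rule and are orthogonal to our results.

We use several known ideas. The sum-of-logs potential and the derivation of static optimality are from [16], and counting heavy children is from [17]. The first half of Lemma 3 adapts the arguments of [4,8,16,18], and its second half is similar in spirit to the analysis of path merging in [9]. Summing finite-horizon values is a standard way to construct Lyapunov functions. Our undecidability proof starts from a theorem of Kari [12], which Gillibert [10] has applied to iterated transducers. Gap theorems for local problems are also known in distributed computing [5].

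**Structure.** Section 2 explains the approach on examples. Sections 3 and 4 define the language and its cost. Section 5 presents the analysis and states its soundness and completeness. Section 6 treats search trees and the limits of the method, and Section 7 concludes. The proofs are in the Appendix.

## 2 Overview of Our Approach and Results

### 2.1 Introductory Example

Consider the meld operation of skew heaps. We abstract the key comparison into a non-deterministic choice of the argument to be matched.

```
skew x1 x2 = match x1 with          (* and symmetrically for x2 *)
  | leaf       -> x2
  | node z0 z1 -> let y = skew z1 x2 in node y z0
```

A client who wants to cause high cost can build a long path and try to have it traversed repeatedly. We turn this attempt into a game. A position is a word describing a path. The player survives a round if the program follows the word and returns its nodes as a single path. The next round is played on a slightly shorter piece of that path.

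For `skew`, the player survives one round exactly if the path always turns right. The returned path turns left, so nobody survives two rounds. We say that $T=2$ is a *certificate*.

The game also yields a potential. At each node, read the word obtained by repeatedly moving to the larger child, and add up the probabilities of surviving $1,\dots,T$ rounds on it. For `skew`, this sum is $1$ if the right child is larger and $0$ otherwise. We have recovered the potential of [17].

In general, this local potential pays for the stretches of a run in which a path is merely rewritten into another path. A multiple of the sum-of-logs potential pays for the remaining steps, up to a logarithmic term.

### 2.2 Overview of Benchmarks and Results

*Randomised Meldable Heaps.* Here a fair coin selects the child on which to recurse [7]. The program leaves the prescribed path in the first step with probability $1/2$, so $T=1$ is a certificate.

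*Randomised Splay Trees.* We split the nested patterns of [14] into auxiliary functions and represent the splayed tree by the two subtrees of its root. The zig-zig case reads as follows. The other cases are selected non-deterministically.

```
splay x = match x with node z0 z1 ->
  let (y1,y2,y3) = left z0 in
  if coin p then (y1, node y2 (node y3 z1))
            else (node (node y1 y2) y3, z1)

left x = match x with node z0 z1 ->
  let (y1,y2) = splay z0 in (y1,y2,z1)
```

The game for $T=2$ starts with six steps, among them at least two invocations of `splay`. The first rotates with probability $p$. A zig-zag rotation builds two nodes neither of which is an ancestor of the other. A zig-zig rotation builds `node y3 z1`, which is unrelated in the same sense to the nodes built by the next invocation. Either way the round is lost, so $T=2$ is a certificate for every $p>0$.

*Move-to-Root.* This heuristic [2] maps a left path to a left path. The player survives any number of rounds, and the cost is quadratic.

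## 3 Probabilistic Functional Language

**Preliminaries.** Logarithms are binary. Fix a finite set of *colours*. Trees are given by $t::=\mathsf{leaf}\mid\mathsf{node}_a\,t_0\,t_1$, where $a$ is a colour. By a node we mean an internal node. The size $|t|$ is the number of leaves, and $t_v$ is the subtree at the node $v$. The size of a node is that of its subtree.

A *letter* is a pair of a colour and a direction, $0$ for left and $1$ for right. Nodes $v_1,\dots,v_\ell$ *spell* the word $(a_1,d_1)\cdots(a_\ell,d_\ell)$ if each $v_i$ has colour $a_i$ and, for $i<\ell$, its child in direction $d_i$ is $v_{i+1}$. A *factor* of a word is a contiguous subword. The *heavy* child of a node is its larger child, or the left one in case of a tie. Following heavy children from the root of $t$ to a leaf gives the *heavy path* and the *heavy word* of $t$.

**Syntax.** A *choice over* a set $X$ is an expression

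$$c::=x\ \mid\ \mathsf{if\ nondet\ then}\ c\ \mathsf{else}\ c\ \mid\ \mathsf{if\ coin}\ p\ \mathsf{then}\ c\ \mathsf{else}\ c,$$

where $x\in X$ and $p\in(0,1)$ is rational. Keys are not represented, and comparisons become non-deterministic choices.

**Definition 1.** A *path program* is a finite set of functions, all with $k\ge1$ tree arguments $x_1,\dots,x_k$. A function $f$ returns $r(f)\ge1$ trees. It is defined by a finite non-empty set of *clauses*

$$\mathsf{match}\ x_i\ \mathsf{with}\ \mid\mathsf{leaf}\to c\ \mid\mathsf{node}_a\,z_0\,z_1\to c_a\quad(\text{one case per colour }a),$$

where $c$ is a choice over exits and each $c_a$ is a choice over exits and calls.

- An *exit* is an $r(f)$-tuple of terms built from $\mathsf{leaf}$, $\mathsf{node}$ and the variables in scope. In a node case, $z_0$ and $z_1$ replace $x_i$ in the scope.
- A *call in direction* $d$ has the form
$$\mathsf{let}\ (y_1,\dots,y_{r(g)})=g\ x_1\cdots x_{i-1}\ z_d\ x_{i+1}\cdots x_k\ \mathsf{in}\ c'.$$
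Here $c'$ is a choice over $r(f)$-tuples of terms built from $\mathsf{node}$, the $y_j$ and the *side tree* $z_{1-d}$, without $\mathsf{leaf}$.

No variable may occur twice in a tuple.

**Definition 2.** A path program is *restructuring* if $k=1$. It is *melding* if

- every function returns one tree,
- every term following a call is $\mathsf{node}_b\,y_1\,z_{1-d}$ or $\mathsf{node}_b\,z_{1-d}\,y_1$ for some colour $b$, and
- every exit contains all variables in scope, except possibly a matched leaf.

A program of either kind is called *self-adjusting*.

Throughout, $R=\max_f r(f)$, and $\kappa\ge1$ is an integer bounding the number of occurrences of $\mathsf{leaf}$ in an exit.

## 4 Operational Semantics

**Runs.** Evaluation is call-by-value and coin tosses are independent. A *scheduler*, which sees the entire history, selects the clauses and resolves $\mathsf{nondet}$. Each function invocation is a *step* and costs one unit. Thus a run consists of nested steps $1,\dots,N$, of which the last exits and all others call. The choices made after a call returns belong to the calling step. Every run terminates, since every call removes a node from the arguments.

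**Clients.** A compositional analysis such as [14] gives every function a signature that holds for all arguments. Our cost model reflects this. A *client* holds a pool of trees, initially empty. In one *operation* it may

- create a leaf,
- join two trees under a new node,
- take a tree apart into the two subtrees of its root, or
- apply any function of the program to $k$ trees.

An operation consumes its inputs and adds its results to the pool. The client is adaptive and acts as the scheduler. We write $\mathrm{cost}(m)$ for the largest expected total number of steps over all clients that perform at most $m$ operations. The pool has total size at most $\kappa m$, so $\mathrm{cost}(m)=O(m^2)$.

## 5 Certificates for Expected Cost Analysis

### 5.1 The Survival Game

**Definition 3.** A *round* on a word $w$ of length $\ell\ge R$ is played as follows.

1. The player selects a function $f$ and one of its clauses. The argument matched by this clause is a path spelling $w$. The subtrees hanging off this path and the other arguments are treated as variables.
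2. The program is evaluated with the player as scheduler. The round is lost unless each of the first $\ell$ steps matches that same argument and calls in the direction prescribed by $w$.
3. Let $g$ be the function called by step $\ell$. Its results are replaced by fresh variables. The pending choices of steps $\ell,\dots,1$ are then evaluated, giving a tuple of terms.
4. The round is *survived* if this tuple contains $\ell+r(g)-r(f)$ nodes and they form one downward path. Otherwise it is lost.

After a survived round, the *output word* $u$ lists, for each node of this path but the last, its colour and the direction of its successor. The player selects a factor of $u$ of length $\ell-R$ for the next round.

Such a factor exists, because $\ell-R\le|u|\le\ell+R-2$.

For a word $w$ of length $Rs$, let $P_s(w)$ be the largest probability with which the player can survive $s$ rounds starting from $w$. Thus $P_0=1$. Further, $P_{s+1}(w)$ is the optimal expected payoff of one round on $w$, where a loss pays $0$ and survival pays $\max_{w'}P_s(w')$ over the available factors $w'$. The game is finite, so these rational numbers can be computed by backward induction.

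**Definition 4.** An integer $T\ge1$ is a *certificate* if $P_T(w)<1$ for all words $w$ of length $RT$.

### 5.2 Resource Functions

For a tree $t$, let $P_s(t)$ be the value of $P_s$ on the first $Rs$ letters of its heavy word, or $0$ if that word is too short. We use two resource functions, in which $v$ ranges over the nodes of $t$:

$$\Lambda(t)=\sum_v\log|t_v|,\qquad \Psi_T(t)=\sum_v\sum_{s=1}^{T}P_s(t_v).$$

Both extend additively to tuples. The first is the sum-of-logs potential. The rank function of [14] equals $\Lambda(t)-\log|t|+|t|$. The second assigns to each node a number in $[0,T]$ that depends only on the next $RT$ letters of its heavy word.

### 5.3 Soundness and Completeness Theorems

**Theorem 1 (Soundness).** *From a self-adjusting program and a certificate $T$ one can compute rationals $K$ and $K',c>0$ such that $\Phi=K\Lambda+K'\Psi_T$ has the following property. For every function, all arguments of total size $n$ and every scheduler,*

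$$\Phi(\text{arguments})+c\,(1+\log n)\ \ge\ \mathbb E[N]+\mathbb E[\Phi(\text{results})].\tag{1}$$

*For restructuring programs, the following access lemma holds with the same constants. Give the leaves arbitrary real weights of at least $1$, and read $|t|$ as total weight throughout. If no exit containing $\mathsf{leaf}$ is reached, then (1) holds with $\log n$ replaced by $\mathbb E[\log(|t_1|/|t_N|)]$, where $t_j$ is the argument of step $j$.*

The proof gives $K>0$ for restructuring programs and $K<0$ for melding programs.

**Theorem 2 (Completeness).** *If $T\ge1$ is not a certificate for a path program, then some client performs at most $(4R+k)T$ operations and causes at least $RT^2/2$ steps, whatever the outcomes of the coin tosses.*

**Corollary 1 (Gap).** *For a self-adjusting program the following are equivalent.*

1. *It has a certificate.*
2. *Inequality (1) holds for some $T,K,K',c$.*
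3. $\mathrm{cost}(m)=O(m\log m)$.
4. *$\mathrm{cost}((4R+k)T)<RT^2/2$ for at least one $T$.*

*If they fail, then $\mathrm{cost}(m)=\Theta(m^2)$.*

Testing $T=1,2,\dots$ therefore terminates exactly on the programs of logarithmic expected amortised cost, and returns a potential for each of them.

A certificate only asks whether the player can survive *with certainty*. This has a useful consequence.

**Corollary 2.** *Whether a self-adjusting program has cost $O(m\log m)$ does not depend on the biases of its coins. The property is preserved when any choice $c$ is replaced by $\mathsf{if\ coin}\ p\ \mathsf{then}\ c\ \mathsf{else}\ c'$, for any $c'$ over the same functions that keeps the program self-adjusting.*

For example, splaying remains logarithmic if each rotation is replaced, with probability $0.99$, by an arbitrary rearrangement of the same nodes.

## 6 Binary Search Trees and Limits of the Analysis

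**Templates.** The client of Theorem 2 uses constructors and auxiliary functions. For bottom-up search tree heuristics in the style of [8,18], accesses alone suffice.

A *template* of width $B$ assigns to each $\beta\in\{0,1\}^i$, for $1\le i\le B$, a rational probability distribution over *shapes*, that is, binary trees with $i+1$ nodes. An access places a cursor on the requested key and costs its depth plus one. The following is then repeated until the cursor is the root.

1. Take the $i=\min(B,\text{depth})$ nearest ancestors of the cursor, and let $\beta$ list their directions towards it, from the top down.
2. Rearrange these nodes and the cursor into a shape drawn from the distribution for $\beta$, preserving the order of the keys.
3. Move the cursor to the root of that shape.

Splaying, semi-splaying and move-to-root are templates.

**Theorem 3.** *For every template, exactly one of the following holds.*

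1. *From every initial tree with $n\ge2$ keys, any $m$ adaptively chosen accesses have expected cost $O((m+n)\log n)$. Moreover, the template is statically optimal: a fixed sequence of $m$ accesses that requests each key $x$ exactly $m_x\ge1$ times has expected cost $O\big(m+\sum_x m_x\log(m/m_x)\big)$.*
2. *For every $n$ there is an initial tree with $n$ keys on which at most $n$ adaptively chosen accesses cost $\Omega(n^2)$ with certainty.*

**Undecidability.** The search for a certificate runs forever on a slow program. This cannot be avoided.

**Theorem 4.** *It is undecidable which case of Theorem 3 holds for a given deterministic template. Consequently, the self-adjusting programs of cost $O(m\log m)$ form a recursively enumerable set that is not recursive, and no computable function of the program bounds its least certificate.*

In particular, no decidable condition on templates characterises logarithmic amortised cost.

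**Larger Languages.** The gap depends on the restrictions in Section 3.

**Proposition 1.** *Intermediate costs occur in each of the following extensions.*

- (a) *With two recursive calls in a step, there is a program of cost $\Theta(m^{\log 3})$.*
- (b) *Among path programs that are not self-adjusting, there is one of cost $\Theta(m^{3/2})$.*
- (c) *If a function may branch on a flag returned by its recursive call, there is a one-argument program of cost $\Theta(m^{3/2})$.*

## 7 Conclusion

For self-adjusting programs, one family of potential functions proves every valid logarithmic bound on the expected amortised cost, up to the constant factor. Every program outside its reach has linear amortised cost. We have not implemented the analysis, and its constants are large. It would be natural to add the local terms of $\Psi_T$ to the systems of [14,19] and let a solver optimise the coefficients. We also leave open which complexities occur below the logarithm, and whether the gap persists for oblivious clients.

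# Appendix

## A Soundness Theorem

Fix a self-adjusting program, its kind and a certificate $T$. Put

$$M=RT,\qquad \delta=1-\max_wP_T(w)>0,\qquad \varepsilon=\frac1{8(M+\kappa)},\qquad h(t)=\sum_{s=1}^TP_s(t).$$

Consider a run with steps $1,\dots,N$. Let $t_j$ be the tree matched in step $j$, and let $r_j$ be the number of results of that step. For $j<N$, let $\bar t_j$ be its side tree. A node is *built* by a step if it comes from a constructor in the tuple that the step returns. Every node of the final results is either built during the run, or is an unmatched node of an argument with its subtree unchanged.

**Slots.** A step $j<N$ forms $r_j$ terms without $\mathsf{leaf}$ from $r_{j+1}+1$ variables. It therefore builds at most $1+r_{j+1}-r_j$ nodes, with equality exactly if it uses every variable. We give the step this many *slots*, numbered

$$j+r_j,\ \dots,\ j+r_{j+1},$$

and fill them with its nodes in preorder, leaving any remaining slots empty. The slots of successive steps are numbered consecutively.

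**Defects.** Step $j$ is a *defect* in each of the following cases.

- $j=N$.
- $j<N$ and the step is *steep*, meaning $|\bar t_j|>\varepsilon|t_j|$.
- The program is restructuring, $j<N$, and the step has a *bad* slot. A slot is bad if it is empty or holds a node of size less than $\frac34|t_j|$.
- The program is melding, $j\le N-2$, and the step is a *switch*, meaning that steps $j$ and $j+1$ match different arguments.

Let $D\ge1$ be the number of defects. An index $j\le N$ is *calm* if none of $j,\dots,j+M-1$ is a defect. In that case $j+M-1<N$. At most $MD$ indices are not calm.

**Lemma 1.** *Let $j$ be calm, $0\le s<T$ and $\ell=R(s+1)$. Then steps $j,\dots,j+\ell-1$ form a survived round on the first $\ell$ letters of the heavy word of $t_j$. Slot $j+R$ holds a node whose heavy word has at least $Rs$ letters, and the first $Rs$ of them form a factor of the output word.*

*Proof.* These steps match the same argument and are not steep, so they follow the heavy path of $t_j$. All their slots are filled. Hence they discard no variable, and all $\ell+r_{j+\ell}-r_j$ nodes they build occur in the results of step $j$. We claim that these nodes form an initial segment of the heavy path of one of those results.

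*Case: restructuring.* For each of the steps $i$ we have $|t_i|\ge(1-\varepsilon M)|t_j|\ge\frac78|t_j|$. No slot is bad, so each node built has size at least $\frac{21}{32}|t_j|$. On the other hand, $|t_j|\ge|\bar t_j|/\varepsilon\ge1/\varepsilon$, so the results of step $j$ have total size at most $|t_j|+\kappa\le\frac98|t_j|$. Each of our nodes thus has more than half of this total size, and so they all lie on the heavy path of one result. Within that result, every ancestor of one of our nodes is again one of them. The claim follows.

*Case: melding.* The node built in step $i$ has two children, $\bar t_i$ and the result of step $i+1$. At most one leaf is discarded in a run. The latter child therefore has size at least $|t_i|-|\bar t_i|-1\ge15|\bar t_i|-1>|\bar t_i|$, and is heavy. The claim follows.

So the round is survived, and the output word is a prefix of the heavy word of that result. The path visits the slots in increasing order, because a node of a later step is never an ancestor of a node of an earlier step. The first slot is $j+r_j\le j+R$. The last is $j+\ell-1+r_{j+\ell}\ge j+R+Rs$. Hence slot $j+R$ lies on the path, and at least $Rs$ nodes follow it. ∎

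**Lemma 2.** *With $A=(T+1)M+T(k+\kappa)$, every scheduler satisfies*

$$\delta\,\mathbb E[N]\le\Psi_T(\text{arguments})-\mathbb E[\Psi_T(\text{results})]+A\,\mathbb E[D].$$

*Proof.* For $j\le N$ and $0\le s<T$ we define a random variable $X_{j,s}$. If the heavy word of $t_j$ has fewer than $R(s+1)$ letters, let $X_{j,s}=0$. Otherwise the steps from $j$ onwards play a round on its first $R(s+1)$ letters. Let $X_{j,s}$ be the payoff of this round, that is, $0$ if it is lost and $\max_{w'}P_s(w')$ if it is survived.

Condition on the history up to and including the selection of the clause in step $j$. This determines $t_j$. Now follow the optimal value of the current position of the round as the run proceeds. Initially it is at most $P_{s+1}(t_j)$. A decision of the scheduler cannot increase it, a coin toss of the round preserves its expectation, and events outside the round leave it unchanged. The conditional expectation of $X_{j,s}$ is therefore at most $P_{s+1}(t_j)$. The event $j\le N$ is determined before step $j$, and $N$ is bounded. Summing over $j$ and $s$ gives

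$$\mathbb E\Big[\sum_{j\le N}\sum_{s<T}X_{j,s}\Big]\le\mathbb E\Big[\sum_{j\le N}h(t_j)\Big].\tag{2}$$

Now fix a run. If $j$ is calm and $t$ is the subtree at the node in slot $j+R$, then Lemma 1 gives $P_s(t)\le X_{j,s}$ for $0\le s<T$. Since $P_T(t)\le1-\delta=P_0(t)-\delta$, we obtain

$$h(t)\le\sum_{s<T}X_{j,s}-\delta.$$

Distinct calm indices give distinct nodes. Every other built node has $h\le T$.

Suppose the exit builds $b$ nodes. It has $r_N+b\le k+1+\kappa$ occurrences of variables and of $\mathsf{leaf}$. The run therefore builds at most $(N-1+r_N-r_1)+b\le N+k+\kappa$ nodes. Let $N_0\ge N-MD$ be the number of calm indices. The sum of $h$ over all built nodes is at most

$$\sum_{j,s}X_{j,s}-\delta N_0+T(N+k+\kappa-N_0)\ \le\ \sum_{j,s}X_{j,s}-\delta N+AD.$$

As $h\ge0$, discarding nodes can only decrease $\Psi_T$. Thus

$$\Psi_T(\text{results})\le\Psi_T(\text{arguments})-\sum_jh(t_j)+\sum_{j,s}X_{j,s}-\delta N+AD.$$

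Take expectations and apply (2). ∎

**Lemma 3.** *Let $\lambda=3$ for restructuring programs and $\lambda=-1$ for melding programs. There is a computable constant $c'$ such that every run on arguments of total size $n$ satisfies*

$$D\le\lambda\big(\Lambda(\text{arguments})-\Lambda(\text{results})\big)+c'(1+\log n).$$

*For a restructuring run whose exit contains no $\mathsf{leaf}$, the term $\log n$ may be replaced by $\log(|t_1|/|t_N|)$.*

*Proof.* Write $\Delta=\Lambda(\text{results})-\Lambda(\text{arguments})$.

*Case: restructuring.* Put $L=\log(|t_1|/|t_N|)$ and $U_j=|t_j|+\kappa$. A steep step multiplies the size of the argument by less than $1-\varepsilon$, so there are at most $L/\varepsilon$ steep steps. Let $D_1$ be the number of bad slots.

A node built in step $j$ has size at most $U_j$. Each slot of this step therefore contributes at most $\log U_j$ to $\Lambda(\text{results})$. A bad slot contributes at most $\log U_j-\frac13$, because $\log\frac43>\frac13$ and $U_j\ge2$. Let the exit build $b$ nodes and contain $\kappa_0$ occurrences of $\mathsf{leaf}$. Let $e=1$ if $t_N$ is a node and $e=0$ otherwise. Subtracting the contributions of the matched nodes gives

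$$\Delta\le\sum_{j<N}\Big((1+r_{j+1}-r_j)\log U_j-\log|t_j|\Big)+b\log U_N-e\log|t_N|-\frac{D_1}3.$$

The numbers $\mu_j=\log(U_j/U_N)$ decrease from $\mu_1\le L$ to $\mu_N=0$. Summation by parts yields

$$\sum_{j<N}(r_{j+1}-r_j)\mu_j=\sum_{j<N}r_{j+1}(\mu_j-\mu_{j+1})-r_1\mu_1\le RL.$$

Hence $\sum_{j<N}(r_{j+1}-r_j)\log U_j\le RL+(r_N-r_1)\log U_N$. Counting the variables and leaves of the exit gives $r_N+b\le1+e+\kappa_0$, so $r_N-r_1+b\le e+\kappa_0$. Therefore

$$\Delta\le RL+\sum_{j\le N}\log\frac{U_j}{|t_j|}+\kappa_0\log U_N-\frac{D_1}3.$$

We have $U_j/|t_j|\le(1+1/|t_j|)^\kappa$. The base $1+1/|t_j|$ is at most $2$ for $j=1$, and at most $|t_{j-1}|/|t_j|$ for $j>1$. The remaining sum is thus at most $\kappa(1+L)$. Since $D\le1+L/\varepsilon+D_1$, we conclude that

$$D\le-3\Delta+1+L/\varepsilon+3\big((R+\kappa)L+\kappa+\kappa_0\log U_N\big).$$

Both assertions follow, as $L\le\log n$, $U_N\le n+\kappa$ and $\kappa_0\le\kappa$.

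*Case: melding.* Each argument is matched in at most $\varepsilon^{-1}\log n$ steep steps. Let $D_2$ be the number of switches. Let $n_j$ be the total size of the arguments of step $j$, and put $g_j=\log(n_j/|t_j|)\ge0$ for $j<N$.

No subtree containing a node is discarded, and the node built in step $j<N$ has size at least $n_j-1$. These $n_j$ are distinct integers in $[2,n]$, so $\sum_{j<N}\log\frac{n_j}{n_j-1}\le\log n$. The last step decreases $\Lambda$ by at most $\log n$. Hence

$$\Delta\ge\sum_{j<N}g_j-2\log n.$$

At a switch $j$ we have $|t_j|+|t_{j+1}|\le n_j$, and so $4|t_j||t_{j+1}|\le n_j^2$. This gives

$$g_j+g_{j+1}\ge2-\log(n_j/n_{j+1}).$$

Summing over the switches yields $2\sum_{j<N}g_j\ge2D_2-\log n$. Thus $D_2\le\Delta+3\log n$, and $D\le\Delta+1+(3+k/\varepsilon)\log n$. ∎

*Proof of Theorem 1.* Insert Lemma 3 into Lemma 2 and divide by $\delta$. This gives (1) with $K=\lambda A/\delta$, $K'=1/\delta$ and $c=Ac'/\delta$. In the restructuring case, the proofs use only that size is additive, that every leaf has size at least $1$, and that new leaves have size $1$. They therefore apply to weights as well, and the last sentence of Lemma 3 gives the access lemma. ∎

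## B Completeness Theorem

*Proof of Theorem 2.* Choose $w$ with $P_T(w)=1$ and an optimal strategy. The game is finite and every outcome of a coin has positive probability. The strategy therefore survives $T$ rounds for all outcomes.

With $2RT+1$ operations the client builds a tree in which a path from the root spells $w$. Suppose that it holds such a tree for the current word, of length $Rs$ with $s\ge1$. It creates $k-1$ leaves as the other arguments and applies the function selected by the strategy. It follows the strategy in the first $Rs$ steps, both before and after their calls, and schedules the deeper steps arbitrarily.

The results are an instance of the tuple produced in the game. In one of them, a path from the root therefore spells the output word. The factor selected by the strategy starts at offset at most $2R-2$. By taking apart at most $2R-2$ nodes, the client obtains a tree for the next round.

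The number of operations is at most $2RT+1+T(k+2R-2)\le(4R+k)T$. The number of steps is at least $\sum_{s=1}^TRs\ge RT^2/2$. ∎

*Proof of Corollary 1.* Theorem 1 shows that condition 1 implies condition 2. Assume condition 2, and apply $\Phi$ to the whole pool, whose size is at most $\kappa m$. Joining trees or taking one apart changes $\Phi$ by $O(\log m)$. By (1), applied conditionally on the history, the expected cost of a function application plus its expected change of $\Phi$ is at most $O(\log m)$. Initially $\Phi=0$, and always $|\Phi|=O(m\log m)$. Summation gives condition 3, which clearly implies condition 4. By Theorem 2, condition 4 implies condition 1.

If condition 4 fails, then $\mathrm{cost}(m)=\Omega(m^2)$ by monotonicity. The matching upper bound was noted in Section 4. ∎

*Proof of Corollary 2.* The existence of a strategy that survives for all outcomes does not depend on the biases. Such a strategy for the modified program survives, in particular, when the new coin always selects $c$. It thus gives such a strategy for the original program. Hence every certificate of the original program is a certificate of the modified one. Now apply Corollary 1. ∎

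## C Binary Search Trees

### C.1 Templates as Programs

We translate a template of width $B$ into a restructuring program with one colour. It has a function $\mathsf{top}$ with one result. For each binary word $\gamma$ with $|\gamma|<B$ it has a function $\mathsf{go}_\gamma$ with $|\gamma|+2$ results. We write $\mathsf{up}$ for $\mathsf{go}_\gamma$ with $\gamma$ empty. Thus $R=B+1$. On a node, the functions behave as follows.

- $\mathsf{go}_{d\gamma}$ calls $\mathsf{go}_\gamma$ in direction $d$, and returns the results together with its side tree.
- $\mathsf{up}$ either exits with $(z_0,z_1)$, or selects a word $\beta=d\gamma$ of length $B$ and calls $\mathsf{go}_\gamma$ in direction $d$. It then draws a shape for $\beta$, fills it with the $B+2$ available trees in key order, and returns the two subtrees of the root.
- $\mathsf{top}$ either exits with $\mathsf{node}\,z_0\,z_1$, or proceeds like $\mathsf{up}$ with any $\beta$ of length between $1$ and $B$, and returns the whole filled shape.

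On a leaf, every function returns leaves. An access is a run of $\mathsf{top}$ whose non-deterministic choices are dictated by the search path. Its cost is $N$, its exit contains no $\mathsf{leaf}$, and $t_N$ is the subtree at the requested key.

In a round of the game for this program, all decisions of the scheduler precede all coin tosses. After at most $B$ initial steps, the steps fall into *blocks*, each starting with an invocation of $\mathsf{up}$. A block builds $B$ nodes. It has $B$ steps, except that the last block may be incomplete.

### C.2 Proof of Theorem 3

The two cases clearly exclude each other.

*Case: the program has a certificate.* The first bound follows from (1) and $0\le\Phi=O(n\log n)$.

For static optimality, give each leaf the sum of the numbers $m_x$ of the one or two keys adjacent to it in key order. The total weight is $2m$. The subtree at $x$ contains both adjacent leaves, so its weight is at least $2m_x$. By the access lemma, an access to $x$ has expected amortised cost at most $c(1+\log(m/m_x))$. The potentials of any two trees on these keys differ by at most $K\sum_x\log(m/m_x)+K'Tn$. Since every $m_x\ge1$, summation gives the claimed bound.

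*Case: the program has no certificate.* Let $T=\lfloor n/R\rfloor$, where we may assume $T\ge10$. Fix a word and a strategy that survives $T$ rounds from it with certainty. Start with a tree on $n$ keys in which some path spells that word. We play the game alongside the accesses and maintain the following invariant:

> After $s$ rounds, some downward path of the tree, the *core*, spells the current word with at most $2Rs$ letters removed from each end.

For $s\le T/10$, the core has at least $R(T-s)-4Rs\ge RT/2$ nodes.

In the next round, the strategy first fixes the blocks. Call a complete block *usable* if its letters and the following letter belong to the core. The usable blocks are consecutive, and they cover the core except for at most $B$ letters at each end. We access the core node that follows the last usable block. This costs at least $RT/2-B\ge\frac25RT$.

The access first processes exactly the usable blocks, from the bottom up. We pass the shapes that it draws to the game, and fix the other coins of the round arbitrarily. The round is survived. The nodes built by the usable blocks therefore form a contiguous part of the path produced in the game. The same nodes, in the same arrangement, occur in a subtree of the cursor once the access has processed these blocks. The rest of the access moves that subtree as a whole.

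At most $2Rs+B$ steps of the round precede the usable blocks, and at most $2Rs+B$ follow them. Any $i$ consecutive calling steps build at most $i+R$ nodes. The part we have found therefore misses at most $2Rs+B+R\le2R(s+1)$ letters at each end of the output word. The same holds for the factor selected as the next word, which restores the invariant.

The accesses for $s=0,\dots,\lfloor T/10\rfloor$ number at most $n$, and together they cost at least $RT^2/25=\Omega(n^2)$. ∎

### C.3 Proof of Theorem 4

A *Wang tile* is a quadruple $(\mathsf W,\mathsf N,\mathsf S,\mathsf E)$ of labels on the sides of a unit square. A tiling places a tile at every point of $\mathbb Z^2$ so that adjacent sides have equal labels. A tile set is *NW-deterministic* if no two of its tiles agree in both $\mathsf W$ and $\mathsf N$. We use the following theorem of Kari [12]: *it is undecidable whether a given finite NW-deterministic tile set admits a tiling.*

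Fix such a set. We may assume that the labels of vertical sides and those of horizontal sides form disjoint subsets of $\{1,\dots,q\}$. Encode a label $a$ by

$$\langle a\rangle=11\,0^a\,1\,0^{q+1-a}.$$

All codes have the same length and the same number of ones. In a concatenation of codes, $11$ occurs only at the start of a code.

We define a deterministic template of width $B=2(q+4)$. A word $\beta$ of length $B$ is *valid* if $\beta=\langle\mathsf W\rangle\langle\mathsf N\rangle$ for some tile, which is then unique.

- For a valid $\beta$, the shape is the path of $B+1$ nodes with directions $\langle\mathsf S\rangle\langle\mathsf E\rangle$. We call this word the *image* of $\beta$. It has as many ones as $\beta$, so the old cursor is again the bottom node and keeps its two subtrees.
- For any other $\beta$ of length $B$, the shape is a fixed tree in which both children of the root are nodes.
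- For shorter $\beta$, the path is left unchanged.

If a block of a round selects an invalid word, it builds two nodes neither of which is an ancestor of the other, and the round is lost. If all blocks select valid words, their nodes form one path. Its output word is the concatenation of the images, without the first letter. If the round starts with some $\mathsf{go}_\gamma$, no other nodes are built and the round is survived. If it starts with $\mathsf{top}$ and is survived, this word is a suffix of the output word.

We claim that the program has no certificate if and only if a tiling exists.

*Suppose that a tiling exists.* Let $Z_i$ be the bi-infinite concatenation of the words $\langle\mathsf W\rangle\langle\mathsf N\rangle$ of the tiles at $(j,j-i)$, for $j\in\mathbb Z$. The tile at $(j,j-i-1)$ has west neighbour $(j-1,j-1-i)$ and north neighbour $(j,j-i)$. The concatenation of the images along $Z_i$ is therefore $Z_{i+1}$, up to a shift.

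On a factor of $Z_i$, the player starts with the function $\mathsf{go}_\gamma$ that aligns the blocks with the tiles, and selects each $\beta$ according to $Z_i$. This includes an incomplete last block. The round is survived, and its output is a factor of $Z_{i+1}$. Hence no $T$ is a certificate.

*Suppose that there is no certificate.* Fix a large $T$ and a play that survives $T$ rounds. Every block selects a valid word and so denotes a tile. Let row $1$ consist of the blocks of round $1$, of which there are at least $T-1$. Let row $s+1$ consist of the complete blocks of round $s+1$ that lie within the concatenated images of row $s$.

At most $1+(2R-2)=2B+1$ letters of these images are missing from the word of round $s+1$. At most $2B$ further letters are not covered by the blocks of row $s+1$. Each row therefore has at most five blocks fewer than the preceding one, and row $\lfloor T/5\rfloor$ is not empty.

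A block of row $s+1$ begins with $11$, so it is aligned with the codes in the images of row $s$. Its first label belongs to a vertical side. It therefore consists of $\langle\mathsf E\rangle$ of one tile of row $s$, followed by $\langle\mathsf S\rangle$ of the next tile. Place the rows on successive diagonals accordingly. Then each tile outside row $1$ has matching west and north neighbours in the preceding row.

Starting from a tile of row $\lfloor T/5\rfloor$ and repeatedly taking such neighbours gives a correctly tiled triangle, which contains a square of side $\lfloor T/10\rfloor$. Since $T$ is arbitrary, a tiling exists by compactness.

This proves the claim. By Section C.2, case 1 of Theorem 3 holds exactly if no tiling exists, which is undecidable. The remaining assertions follow from Corollary 1, since it is decidable whether a given $T$ is a certificate. ∎

## D Intermediate Costs

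*Proof of Proposition 1.* **(a)** Consider the function

```
walk x = match x with
  | leaf       -> x
  | node z0 z1 -> if coin 3/4 then node (walk z0) (walk z1)
                              else node z0 z1
```

A position at depth $i$ is visited with probability $(3/4)^i$. On a tree of size $n$, the expected cost is at most $\sum_i(3/4)^i\min(2^i,2n)=O(n^{\log(3/2)})$. A complete tree attains this order, and the function leaves it unchanged. Hence $\mathrm{cost}(m)=\Theta(m^{\log3})$.

**(b)** Consider the path program

```
zip x1 x2 = match x1 with
  | leaf       -> x2
  | node z0 z1 -> let (y1,y2) = aux z0 x2 in node y1 (node z1 y2)

aux x1 x2 = match x2 with
  | leaf       -> (x1,x2)
  | node z0 z1 -> let y = zip x1 z0 in (y,z1)
```

Partition the at most $m$ nodes of the pool into *spines*, that is, maximal left paths. Suppose `zip` is applied to trees whose root spines have lengths $a$ and $b$, in either order, with $a\ge b$. It takes at most $2b+2$ steps and replaces the two spines by one of length $a$. It also lengthens some other, possibly empty, spines by one node each.

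Let $s=\lceil\sqrt m\rceil$, and give a spine of length $i$ the potential $2\max(i-s,0)$. At most $\sqrt m$ spines have length $s$ or more, so `zip` has amortised cost $O(\sqrt m)$. An application of `aux` takes apart at most one node and applies `zip` at most once. The other operations increase the potential by at most $2$. Thus $\mathrm{cost}(m)=O(m^{3/2})$.

For the lower bound, let $s$ be arbitrary and build $s$ trees with root spines of length $s$. Zip them one after another, as second arguments, into a fresh spine of length $s$. Each of the $s$ right subtrees of the resulting spine now has a root spine of length $s$. Taking the spine apart therefore restores the initial situation. This cycle needs $O(s)$ operations and causes at least $s^2$ steps. Repeating it $s$ times gives $s^3$ steps with $O(s^2)$ operations.

**(c)** Use the colours *mark*, *token*, *blank* and *stop*. The function `sweep` visits the nodes of the left spine until it reaches a leaf or a stop. On the way back it turns the visited nodes into stops, up to and including the lowest mark, or all of them if there is no mark. From there on, after passing each node that was a mark, it blanks the next token or mark that it meets. A returned flag with three values suffices for this. A sweep that visits $b$ marks blanks at least $b-1$ nodes.

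Suppose a node is visited by $L$ sweeps. Each of them but the last turns a mark below that node into a stop, and no new mark ever appears below it. The $i$-th of these sweeps therefore visits at least $L-i$ marks. Together they blank at least $(L-1)(L-2)/2$ nodes. Each of the at most $m$ nodes is blanked at most once, so $L=O(\sqrt m)$. Hence $\mathrm{cost}(m)=O(m^{3/2})$.

For the lower bound, build a spine of $s$ marks with $s$ tokens between consecutive marks. In each of the first $\lfloor s/2\rfloor$ sweeps only the lowest mark disappears, so each of them costs $\Omega(s^2)$. This gives $\Omega(s^3)$ steps with $O(s^2)$ operations. ∎
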